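\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{The minimum number of spanning forests of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 05C30. Secondary: 05C31, 05C35}
\keywords{forests, Tutte polynomial, regular graphs}

\begin{abstract}
Let $F(G)$ be the number of spanning forests of a simple graph $G$. We prove that if $G$ has $n$ vertices and minimum degree at least $d\geq 1$, then
$$F(G)^{1/n}\geq F(K_{d+1})^{1/(d+1)},$$
with equality only for disjoint unions of copies of $K_{d+1}$. The same holds for $(x-1)^{k(G)}T_G(x,1)$ for every $x>1$, where $T_G$ is the Tutte polynomial. Among bipartite $d$-regular graphs the minimum is attained by $K_{d,d}$.

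For large connected $d$-regular graphs the smallest growth rate of $F(G)$ was known only for $d\leq 4$. We show that it is $(2F(K_{d+1}-e))^{1/(d+1)}$ for all sufficiently large $d$.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. We write $v(G)$ for the number of vertices of $G$, $k(G)$ for its number of components, and $d_v$ for the degree of a vertex $v$. A spanning forest of $G=(V,E)$ is an acyclic set $A\subseteq E$, regarded as a graph on $V$, and $k(A)$ is its number of trees. Put
$$F_G(z)=\sum_{A\ \mathrm{forest}}z^{k(A)}=z^{k(G)}T_G(z+1,1),$$
where $T_G$ is the Tutte polynomial. Thus $F(G)=F_G(1)$ counts the spanning forests.

How large and how small can $F(G)^{1/v(G)}$ be for a $d$-regular graph? The first question was answered recently.

\begin{Th}[Bencs and Csikv\'ari \cite{BC1}; Wu, Lu and Dong \cite{WLD}]\label{known}
For $d\geq 3$, the supremum of $F(G)^{1/v(G)}$ over $d$-regular graphs is
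$$\frac{(d-1)^{d-1}}{(d^2-2d-1)^{d/2-1}}.$$
\end{Th}

Here \cite{BC1} shows that graphs of large girth approach this value, and \cite{WLD} proves the upper bound, which was conjectured in \cite{BC2}. Our main theorem answers the second question, for all $d$ and all positive $z$.

\begin{Th}\label{clique}
Let $z>0$, and let $G$ be a graph of minimum degree at least $d\geq 1$. Then
$$F_G(z)^{1/v(G)}\geq F_{K_{d+1}}(z)^{1/(d+1)}.$$
Equality holds if and only if every component of $G$ is $K_{d+1}$.
\end{Th}

The same method gives the bipartite analogue.

\begin{Th}\label{bipartite}
Let $z>0$ and $d\geq 2$. Every bipartite $d$-regular graph $G$ satisfies
$$F_G(z)^{1/v(G)}\geq F_{K_{d,d}}(z)^{1/(2d)}.$$
\end{Th}

The large extremal graphs of Theorem~\ref{clique} are disconnected. For connected graphs let
$$\widehat f_d=\liminf_{n\to\infty}\ \min\{F(G)^{1/n}:\ G \mbox{ connected and $d$-regular},\ v(G)=n\},$$
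where $n$ runs through the orders of such graphs. Xu and Xu \cite{XX} studied this quantity and determined it for $d=3$ and $d=4$. Put
$$\lambda_d=\big(2F(K_{d+1}-e)\big)^{1/(d+1)}.$$
Joining $t$ copies of $K_{d+1}-e$ in a ring by $t$ new edges gives a connected $d$-regular graph with at most $2^tF(K_{d+1}-e)^t$ forests. Together with Theorem~\ref{clique} this shows that, for every $d\geq 2$,
\begin{equation}\label{sandwich}
F(K_{d+1})^{1/(d+1)}\leq \widehat f_d\leq \lambda_d<2^{1/(d+1)}F(K_{d+1})^{1/(d+1)}.
\end{equation}
For large $d$ we prove that the ring is optimal.

\begin{Th}\label{connected}
There is a $d_0$ such that for $d\geq d_0$ every connected $d$-regular graph $G$ satisfies $F(G)\geq \frac12\lambda_d^{v(G)}$. Consequently $\widehat f_d=\lambda_d$ for $d\geq d_0$, and
$$\widehat f_d=d-2\ln d+\tfrac32+\ln 2+o(1)\qquad (d\to\infty).$$
\end{Th}

Our $d_0$ is very large. For $5\leq d<d_0$ we do not determine $\widehat f_d$; there we only have \eqref{sandwich}.
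\bigskip

\textbf{Related works.} Upper bounds preceding Theorem~\ref{known} were given by Kahale and Schulman \cite{KS}, by Borb\'enyi, Csikv\'ari and Luo \cite{BCL}, and in \cite{BC2}. Lower bounds for general $d$ can be obtained by counting spanning trees only. This problem was studied by Alon \cite{Alon}, who considered rings of cliques like the one above, and by Kostochka \cite{Kos}, whose result gives $F(G)^{1/v(G)}\geq d-O(\ln^2d)$.

Cliques are known to be extremal for several other parameters. They minimize the number of acyclic orientations (Goddard, Kenyon, King and Schulman \cite{GKKS}) and the number of independent sets (Cutler and Radcliffe \cite{CR}). They maximize the partition function of the ferromagnetic Potts model (Sah, Sawhney, Stoner and Zhao \cite{SSSZ}). Forests arise from the Potts model in the limit $q\to0$, which the last result does not cover.

Our starting point is the key idea of Bencs and Csikv\'ari \cite{BC1}. They let each vertex choose a half-edge and give a negative weight to full edges, so that a tree $T$ receives the total weight $|V(T)|-|E(T)|=1$. The resulting sum is a matching polynomial. It also counts unicyclic components, and this error is small only if there are few short cycles. Our extremal graphs are full of short cycles, so we cancel the unicyclic components exactly. This replaces the tree-like walks behind the matching polynomial by loop-erased walks, and for these a comparison with $K_{d+1}$ is possible.
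\bigskip

\noindent\textbf{Organization of this paper.} Section~\ref{sec:Q} introduces a polynomial $Q_G$ and proves the comparison principle. Theorems~\ref{clique} and \ref{bipartite} are proved in Section~\ref{sec:clique}. In Sections~\ref{sec:dense} and \ref{sec:sparse} we estimate $F(H)$ for nearly complete and for highly edge-connected graphs $H$. Section~\ref{sec:connected} combines these estimates to prove Theorem~\ref{connected}.

\section{The polynomial $Q_G$}\label{sec:Q}

Fix $z>0$, and attach a variable $x_v$ to each vertex. A subgraph is called elementary if each of its components is a single edge or a cycle.

\begin{Def}
Let
$$Q_G=\sum_{C}(-z-1)^{m(C)}(-2)^{c(C)}\prod_{v\notin V(C)}x_v,$$
where $C$ runs through the elementary subgraphs of $G$, including the empty one, and $C$ consists of $m(C)$ single edges and $c(C)$ cycles. For $S\subseteq V$ the polynomial $Q_{G-S}$ is always evaluated at the same values $x_v$ as $Q_G$.
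\end{Def}

If we drop the terms containing a cycle and put $x_v=z+d_v$, we obtain the polynomial $R_G(z+1)$ of \cite{BC1}.

\subsection{Half-edges and forests}

\begin{Th}\label{halfedge}
If $x_v=z+d_v+h_v$ for every $v$, then
$$Q_G=\sum_{A\ \mathrm{forest}}\ \prod_{T\ \mathrm{tree\ of}\ A}\Big(z+\sum_{v\in V(T)}h_v\Big).$$
In particular, $Q_G=F_G(z)$ if all $h_v$ are zero.
\end{Th}

\begin{proof}
We expand every factor in the definition of $Q_G$. A vertex $v\notin V(C)$ either is a \emph{root}, of weight $z+h_v$, or chooses one of its $d_v$ half-edges, of weight $1$. We draw the chosen half-edge as an arrow to the corresponding neighbour. A single edge of $C$ is either \emph{full}, of weight $-z$, or a marked directed cycle of length two, of weight $-1$. A cycle of $C$ is one of two marked directed cycles, each of weight $-1$.

So $Q_G$ is a sum over configurations in which every vertex is a root, lies on one full edge, or emits one arrow, and in which some of the directed cycles are marked. Marking a directed cycle changes the sign of the weight. Hence all configurations containing a directed cycle cancel.

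In a remaining configuration the arrows lead from every vertex to a root or to a full edge. Thus the edges used form a forest, and each of its trees contains either exactly one root or exactly one full edge. This root or edge can be chosen freely, and it determines the arrows. The total weight of a tree $T$ is therefore
$$\sum_{v\in V(T)}(z+h_v)-z|E(T)|=z+\sum_{v\in V(T)}h_v.\qedhere$$
\end{proof}

\begin{Rem}
The cancellation between vertices and edges of a tree also underlies the fermionic formula of Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS} and a formula of Wagner \cite{Wag}. Theorem~\ref{halfedge} is a version of these identities.
\end{Rem}

From now on $x_v=z+d_v+h_v$ with $h_v\geq 0$. Then $Q_{G-S}>0$ for all $S$. Indeed, we may apply Theorem~\ref{halfedge} to $G-S$, increasing each $h_v$ by the number of neighbours of $v$ in $S$.

\subsection{Paths and a comparison principle}

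Fix a vertex $o$. We consider the paths $P=(v_0,\dots,v_\ell)$ of $G$ with $v_0=o$. We call $\ell$ the length and $v_\ell$ the \emph{tip} of $P$. Let $P^-$ be $P$ with its tip removed. For a neighbour $w$ of the tip put
$$P\cdot w=\begin{cases}(v_0,\dots,v_\ell,w)&\mbox{if } w\notin P,\\ (v_0,\dots,v_j)&\mbox{if } w=v_j.\end{cases}$$
The path of length zero is also denoted by $o$.

\begin{Def}
Let $u$ be a real function on the paths starting at $o$, and put $u(o^-)=0$. For a path $P$ with tip $v$ let
$$\LL u(P)=x_vu(P)-z\,u(P^-)-\sum_{w\sim v}u(P\cdot w).$$
\end{Def}

\begin{Lemma}\label{green}
For every $u$ we have $\sum_PQ_{G-P}\,\LL u(P)=u(o)\,Q_G$.
\end{Lemma}

\begin{proof}
Let $P$ have tip $v$. Expand $Q_{G-P^-}$ according to the component of the elementary subgraph that contains $v$, if there is one. This gives
$$Q_{G-P^-}=x_vQ_{G-P}-z\sum_{w\sim v,\ w\notin P}Q_{G-P\cdot w}-\sum_{P'}Q_{G-P'},$$
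where $P'$ runs through the proper extensions of $P$ whose tip is adjacent to $v$. Here an edge at $v$ occurs once in each of the two sums, and a cycle through $v$ occurs twice in the last sum.

Multiply by $u(P)$ and sum over $P$. The left-hand side gives $u(o)Q_G$ together with the terms $Q_{G-P}\,u(P\cdot w)$ with $w\notin P$. The first sum gives the terms $zQ_{G-P}\,u(P^-)$. The second sum gives the terms $Q_{G-P}\,u(P\cdot w)$ with $w\in P$. Rearranging, we get the claim.
\end{proof}

Since all $Q_{G-P}$ are positive, we obtain the following.

\begin{Cor}\label{compare}
Suppose that $u(o)>0$ and that $\LL u(P)\geq 0$ for all paths of positive length. Then
$$\frac{Q_G}{Q_{G-o}}\geq \frac{\LL u(o)}{u(o)},$$
with equality if and only if $\LL u(P)=0$ for all paths of positive length.
\end{Cor}

\begin{Rem}
The operator $\LL$ describes a loop-erased walk which also retracts its last step at rate $z$ and is killed at rate $h_v$. For $z=0$ this is the walk of Wilson's algorithm \cite{Wil}, and Lemma~\ref{green} is then part of the theory of heaps of cycles \cite{Vie,Mar}. The state space is the vertex set of Godsil's path-tree \cite{God}.
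\end{Rem}

\section{Proof of Theorems~\ref{clique} and \ref{bipartite}}\label{sec:clique}

In this section $h_v=\eta$ for all vertices, and we write $Q_G(\eta)$ when the dependence on $\eta$ matters.

\begin{Lemma}\label{integrate}
Let $K$ be a vertex-transitive graph with a vertex $o'$. Suppose that
$$Q_G/Q_{G-o}\geq Q_K/Q_{K-o'}$$
for all $\eta>0$ and all vertices $o$ of $G$. Then $F_G(z)^{1/v(G)}\geq F_K(z)^{1/v(K)}$. The conclusion is strict if the hypothesis is strict for some $o$ and $\eta$.
\end{Lemma}

\begin{proof}
Since $\partial Q_G/\partial x_o=Q_{G-o}$, we have $\frac{d}{d\eta}\ln Q_G=\sum_oQ_{G-o}/Q_G$. Hence
$$\frac{\ln Q_G(\eta)}{v(G)}-\frac{\ln Q_K(\eta)}{v(K)}$$
is non-increasing in $\eta$. It tends to $0$ as $\eta\to\infty$, because $Q_G(\eta)$ is monic of degree $v(G)$. So it is non-negative at $\eta=0$, and positive if its derivative is negative somewhere. Now use Theorem~\ref{halfedge}.
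\end{proof}

Define the Hermite polynomials $p_j=p_j(y)$ by
\begin{equation}\label{hermite}
p_0=1,\qquad p_1=y,\qquad p_{j+1}=yp_j-jzp_{j-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{clique}]
Let $\eta>0$ and $y=d+1+z+\eta$. We have $p_j\geq zp_{j-1}>0$ for $1\leq j\leq d$. This is clear for $j=1$, and it implies $p_{j+1}\geq (y-j)p_j\geq zp_j$.

Put $\delta_\ell=z^\ell p_{d-1-\ell}>0$ for $0\leq \ell<d$, and $\delta_\ell=0$ for $\ell\geq d$. By \eqref{hermite},
\begin{equation}\label{delta}
y\delta_\ell=(d-\ell-1)\delta_{\ell+1}+z\delta_{\ell-1}\qquad(1\leq \ell\leq d-1).
\end{equation}
Define positive numbers $u_0>u_1>\dots>u_d=u_{d+1}=\cdots$ by $u_\ell-u_{\ell+1}=\delta_\ell$ and
\begin{equation}\label{top}
\eta u_d=\sum_{j<d}(u_j-u_d)+z\delta_{d-1}.
\end{equation}
This is legitimate, as the right-hand side depends only on the $\delta_j$. For $1\leq\ell\leq d$ let
$$E_\ell=\eta u_\ell+(d-\ell)\delta_\ell-\sum_{j<\ell}(u_j-u_\ell)-z\delta_{\ell-1}.$$
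Then $E_d=0$ by \eqref{top}. For $1\leq\ell<d$ we get from \eqref{delta} that
$$E_\ell-E_{\ell+1}=y\delta_\ell-(d-\ell-1)\delta_{\ell+1}-z\delta_{\ell-1}=0.$$
So all $E_\ell$ vanish.

Fix a vertex $o$, and let $u(P)=u_\ell$ for paths of length $\ell$. Suppose that $P=(v_0,\dots,v_\ell)$ has $\ell\geq1$ and tip $v$, and let $J=\{j<\ell:\ v_j\sim v\}$. Since $G$ is simple,
$$\LL u(P)=\eta u_\ell+(d_v-|J|)\delta_\ell-\sum_{j\in J}(u_j-u_\ell)-z\delta_{\ell-1}.$$
If $\ell\leq d$, then subtracting $E_\ell=0$ gives
\begin{equation}\label{slack}
\LL u(P)=(d_v-d)\delta_\ell+\sum_{j<\ell,\ j\notin J}(u_j-u_{\ell+1})\geq 0.
\end{equation}
If $\ell>d$, then $\delta_{\ell-1}=\delta_\ell=0$, and \eqref{top} gives
$$\LL u(P)\geq \eta u_d-\sum_{j<d}(u_j-u_d)=z\delta_{d-1}>0.$$
Hence, by Corollary~\ref{compare},
\begin{equation}\label{pointwise}
\frac{Q_G}{Q_{G-o}}\geq z+\eta+\frac{d_o\delta_0}{u_0}\geq z+\eta+\frac{d\,\delta_0}{u_0}.
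\end{equation}
In $K_{d+1}$ every path has length at most $d$ and \eqref{slack} vanishes, so both inequalities in \eqref{pointwise} are equalities. Lemma~\ref{integrate} now gives the inequality of the theorem.

Suppose that equality holds in the theorem. Then it holds throughout \eqref{pointwise} for every $o$. So $G$ is $d$-regular, no path has length greater than $d$, and by \eqref{slack} the tip of every path is adjacent to all earlier vertices of the path. A maximal path from $o$ has length at least $d$, so it spans a $K_{d+1}$. By regularity this clique is the component of $o$. The converse holds because $F_G(z)$ is multiplicative over components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bipartite}]
Let $\eta>0$ and $x=z+d+\eta$. Put $u_0=1$, and let $u_1,\dots,u_{2d-1}$ solve
\begin{equation}\label{bip}
xu_\ell=zu_{\ell-1}+\sum_{\substack{0\leq j<\ell\\ \ell-j\ \mathrm{odd}}}u_j+(d-\lceil \ell/2\rceil)u_{\ell+1}\qquad(1\leq\ell\leq 2d-1).
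\end{equation}
The coefficients on the right are non-negative and sum to $z+d<x$. So the solution exists, is unique, and lies in $[0,1]$. Extend it by $u_\ell=u_{\ell-2}$ for $\ell\geq 2d$.

Let $\epsilon_\ell=u_\ell-u_{\ell+2}$. Then $\epsilon_0\geq0$. Subtracting equation $\ell+2$ from equation $\ell$ gives
$$x\epsilon_\ell=z\epsilon_{\ell-1}+(d-\lceil \ell/2\rceil-1)\epsilon_{\ell+1}\qquad(1\leq\ell\leq 2d-3).$$
A negative minimum of the $\epsilon_\ell$ would contradict this equation. Hence $u_\ell$ is non-increasing on each parity class.

Let $u(P)=u_\ell$ for paths of length $\ell$. In a bipartite graph the tip can be adjacent to $v_j$ only if $\ell-j$ is odd, and for such $j<\ell$ we have $u_j\geq u_{\ell+1}$. So for $1\leq \ell\leq 2d-1$, equation \eqref{bip} gives $\LL u(P)\geq0$, with equality if $G=K_{d,d}$.

For $\ell\geq 2d$ choose $\ell^*\in\{2d-2,2d-1\}$ of the same parity as $\ell$. Then $u_\ell=u_{\ell^*}$ and $u_{\ell-1}\leq u_{\ell^*-1}$. Moreover, $\sum_wu(P\cdot w)$ is at most the sum of the first $d$ terms of the other parity class, which by \eqref{bip} equals $xu_{\ell^*}-zu_{\ell^*-1}$. So again $\LL u(P)\geq0$.

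By Corollary~\ref{compare} we have $Q_G/Q_{G-o}\geq x-du_1$, with equality for $K_{d,d}$. Apply Lemma~\ref{integrate}.
\end{proof}

\section{Nearly complete graphs}\label{sec:dense}

In the rest of the paper $z=1$, the number $d$ is sufficiently large, and all implied constants are absolute. We write $\lambda=\lambda_d$ and $\gamma=\frac32+\ln2$. If $H$ has maximum degree at most $d$, then its \emph{deficiency} is
$$D(H)=\sum_{v\in V(H)}(d-d_v).$$

\begin{Lemma}\label{asymp}
We have
\begin{align*}
\ln F(K_m)&=m\ln(m-1)-2\ln m+\tfrac32+O(1/m),\\
\ln\lambda&=\ln d-\frac{2\ln d-\gamma}{d+1}+O(d^{-2}).
\end{align*}
\end{Lemma}

\begin{proof}
Tak\'acs \cite{Tak} proved that $F(K_m)=p_m-mp_{m-1}$, where $p_j$ is given by \eqref{hermite} with $z=1$ and $y=m+1$. Applying \eqref{hermite} three times, we get
$$F(K_m)=(m+4)p_{m-3}-2(m-3)p_{m-4}.$$
We have
$$p_j=y^j\sum_{i\geq0}\frac{(-1)^i}{2^ii!}\cdot\frac{j(j-1)\cdots(j-2i+1)}{y^{2i}}.$$
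For $j\in\{m-3,m-4\}$ the last fraction is $1-O(i^2/m)$, so $p_j=y^j(e^{-1/2}+O(1/m))$. Hence $F(K_m)=\sqrt e\,m^{m-2}(1+O(1/m))$, which is the first claim.

By symmetry, a given edge of $K_{d+1}$ lies in at most a $\frac{2}{d+1}$ fraction of the forests. So $\ln F(K_{d+1}-e)=\ln F(K_{d+1})+O(1/d)$, and the second claim follows.
\end{proof}

\begin{Lemma}\label{addedge}
Let $H$ have at most $1.1d$ vertices and minimum degree at least $0.9d$. If $a$ and $b$ are distinct non-adjacent vertices, then
$$\frac{F(H+ab)}{F(H)}\leq 1+\frac1{d_a}+\frac1{d_b}+O(d^{-2}).$$
\end{Lemma}

\begin{proof}
All degrees and adjacencies refer to $H$. Let $G=H-b$, and let $h_v=1$ if $v\sim b$ and $h_v=0$ otherwise, so that $x_v=1+d_v$. By Theorem~\ref{halfedge} we have $Q_G=F(H)$. Differentiating in $h_a$ shows that $Q_{G-a}$ counts the forests of $H$ in which $a$ and $b$ lie in different trees. Thus
$$F(H+ab)/F(H)=1+Q_{G-a}/Q_G.$$
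We estimate the last ratio by Corollary~\ref{compare} with $o=a$.

Let $W=V(H)\setminus\{a,b\}$, and let $L\phi(v)=\sum_{w\sim v}(\phi(v)-\phi(w))$ be the Laplacian of $H$. Any two vertices have at least $0.7d$ common neighbours. We use two auxiliary functions.

The first function $\psi:V(H)\to[0,1]$ is defined by $\psi(a)=1$, $\psi(b)=0$ and $L\psi=0$ on $W$. Let $\omega=\max_W\psi-\min_W\psi$. The value of $\psi$ at a vertex of $W$ is its average over the neighbours. Any two of these averaging measures share mass at least $1/2$, and each gives mass $O(1/d)$ to $\{a,b\}$. So $\omega\leq\omega/2+O(1/d)$, that is, $\psi=\bar\psi+O(1/d)$ on $W$ for some constant $\bar\psi$. Since $\sum_vL\psi(v)=0$, we have
$$I:=\sum_{w\sim a}(1-\psi(w))=\sum_{w\sim b}\psi(w).$$
Therefore $I/d_a=1-\bar\psi+O(1/d)$ and $I/d_b=\bar\psi+O(1/d)$. Adding these gives
\begin{equation}\label{current}
\frac1I=\frac1{d_a}+\frac1{d_b}+O(d^{-2}).
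\end{equation}

The second function is given by $t(a)=t(b)=0$ and $t(v)=1-h_v/d$ for $v\in W$. It satisfies $Lt\geq0.7$ on $W$. Indeed, if $v\not\sim b$, then each common neighbour of $v$ and $b$ contributes $1/d$, and no term is negative. If $v\sim b$, then $b$ contributes $1-1/d$, and at most $0.2d$ terms are negative, each equal to $-1/d$.

Let $B$ be a large absolute constant. For a path $P$ in $G$ of length $\ell$ with tip $v$ put
$$u(P)=\psi(v)+\frac Bd\,t(v)+\frac2d\cdot\mathbf{1}_{\ell=1}.$$
Then $u(a)=1$. With the convention $u(P\cdot b)=0$, we have
$$\LL u(P)=u(P)-u(P^-)+\sum_{w\sim v}\big(u(P)-u(P\cdot w)\big).$$
If $\ell=1$, then the three terms of $u$ contribute at least $-1$, $0$ and $1.8$ to $\LL u(P)$. If $\ell\geq2$, then they contribute at least $-\omega$, $\frac Bd(0.7-\frac1d)$ and $-\frac4d$. So $\LL u(P)\geq0$ for all $\ell\geq1$ if $B$ is large enough. Finally, $\LL u(a)=I+O(1)$. The claim follows from Corollary~\ref{compare} and \eqref{current}.
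\end{proof}

\begin{Lemma}\label{dense}
Let $H$ have maximum degree at most $d$, deficiency $D\leq0.1d$, and $m$ vertices, where $1\leq m\leq1.1d$. Then $s=m-d-1$ is non-negative, and
$$\ln F(H)+\ln2-m\ln\lambda\geq\frac{2s\ln d}{d}-O\Big(\frac{1+s+D}{d}\Big).$$
\end{Lemma}

\begin{proof}
If $m\leq d$, then $D\geq m(d+1-m)\geq d$, which is excluded. So $s\geq0$.

The minimum degree of $H$ is at least $0.9d$. Add the $(ms+D)/2$ missing edges one at a time, and apply Lemma~\ref{addedge} at each step. We obtain
\begin{align*}
\ln F(K_m)-\ln F(H)&\leq\sum_v\sum_{r=d_v}^{m-2}\Big(\frac1r+O(d^{-2})\Big)\\
&=\sum_v\ln\frac{m-1}{d_v}+O\Big(\frac{s+D}{d}\Big).
\end{align*}
Here $\sum_v\ln d_v=m\ln d-O(D/d)$. So Lemma~\ref{asymp} gives
$$\ln F(H)\geq m\ln d-2\ln d+\tfrac32-O\Big(\frac{1+s+D}{d}\Big).$$
The same lemma gives
$$m\ln\lambda=m\ln d-\Big(1+\frac{s}{d+1}\Big)(2\ln d-\gamma)+O(1/d).$$
Subtracting completes the proof.
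\end{proof}

\section{Highly edge-connected graphs}\label{sec:sparse}

Fix the absolute constant $\kappa=\lceil e^{300}\rceil$. For $\kappa$-edge-connected graphs it is enough to estimate the number $\tau(H)$ of spanning trees.

\begin{Lemma}\label{sparse}
Let $H$ be $\kappa$-edge-connected, with $m\geq2$ vertices, maximum degree at most $d$ and deficiency $D$. Then
$$\ln\tau(H)-m\ln\lambda\geq\frac md(\ln\kappa-23)-\ln\kappa-\frac{1.2D\ln d}{d}.$$
\end{Lemma}

\begin{proof}
Let $L$ be the Laplacian matrix of $H$, and put $\eta_0=\kappa/d$. We first bound $\det(L+\eta_0\mathrm{Id})$ from below, and then compare it with $\tau(H)$.
\medskip

\emph{Step 1.} In the positive semidefinite order, $L$ is at least the Laplacian of the star formed by the edges at $v$. Inverting and taking a Schur complement, we get for $\eta>0$ that
$$(L+\eta\,\mathrm{Id})^{-1}_{vv}\leq\Big(\eta+d_v-\frac{d_v}{1+\eta}\Big)^{-1}=\frac1{d_v+1}\Big(\frac1\eta+\frac{d_v}{d_v+1+\eta}\Big).$$
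Sum over $v$ and integrate from $\eta_0$ to infinity, as in Lemma~\ref{integrate}. This gives
$$\ln\det(L+\eta_0\mathrm{Id})\geq\sum_v\frac{\ln\eta_0+d_v\ln(d_v+1+\eta_0)}{d_v+1}\geq\sum_v\varphi(d_v+1),$$
where $\varphi(y)=\ln y-\frac1y\ln\frac{y}{\eta_0}$.

All degrees lie between $\kappa$ and $d$. On $[\kappa+1,d+1]$ we have $y/\eta_0\geq d$, so
$$\varphi''(y)=-y^{-2}-y^{-3}\big(2\ln(y/\eta_0)-3\big)<0.$$
Also $\varphi(d+1)\leq\ln(d+1)$ and $\varphi(\kappa+1)\geq-\frac{\ln d}{\kappa+1}$. Concavity therefore gives
$$\varphi(d_v+1)\geq\varphi(d+1)-1.1(d-d_v)\frac{\ln d}{d}.$$
By Lemma~\ref{asymp},
$$\varphi(d+1)-\ln\lambda=\frac{\ln\kappa+1-\gamma}{d+1}+O(d^{-2})\geq\frac{\ln\kappa-2}{d}.$$
Hence
\begin{equation}\label{detlower}
\ln\det(L+\eta_0\mathrm{Id})\geq m\ln\lambda+\frac md(\ln\kappa-2)-\frac{1.1D\ln d}{d}.
\end{equation}

\emph{Step 2.} Give a vertex $a$ the mass $\mu_a=d$ if $d_a<d/2$, and the mass $\mu_a=1$ otherwise. Let $M=\mathrm{diag}(\mu_a)$. The total mass $\mu$ is at most $m+2D$.

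Fix $\eta>0$ and a vertex $v$, and let $\psi$ be the $v$-th column of $(L+\eta M)^{-1}$. Then $\psi\geq0$ and $\sum_a\mu_a\psi(a)=1/\eta$. Summing the defining equations of $\psi$ over a set $S=\{\psi>t\}$ gives
\begin{equation}\label{level}
\sum_{a\in S,\ b\notin S,\ a\sim b}(\psi(a)-\psi(b))\leq1.
\end{equation}

Let $[t,t+4/\kappa)$ be an interval contained in $[\min\psi,\max\psi]$. We claim that the vertices with values in this interval have total mass at least $d/4$. Some vertex $a$ has $\psi(a)\in[t+1/\kappa,t+3/\kappa]$, since otherwise the at least $\kappa$ edges crossing the level $t+2/\kappa$ would violate \eqref{level}. If $d_a<d/2$, then $a$ itself has enough mass. Otherwise apply \eqref{level} at the levels $\psi(a)$ and $t$. It shows that $a$ has at most $\kappa$ neighbours with values above the interval, and at most $\kappa$ with values below it. At least $d/2-2\kappa\geq d/4$ neighbours remain, which proves the claim.

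Apply the claim to $N=\lfloor\kappa(\max\psi-\min\psi)/4\rfloor$ consecutive intervals starting at $\min\psi$. We get
$$\frac1\eta\geq\sum_a\mu_a(\psi(a)-\min\psi)\geq\frac d\kappa\binom N2,$$
so $N\leq1+\sqrt{2\kappa/(\eta d)}$. Since $\min\psi\leq1/(\eta\mu)$, it follows that
$$(L+\eta M)^{-1}_{vv}\leq\max\psi\leq\frac1{\eta\mu}+\frac8\kappa+4\sqrt{\frac{2}{\eta d\kappa}}.$$
Multiplying by $\mu_v$ and summing over $v$, we obtain
$$\frac{d}{d\eta}\ln\frac{\det(L+\eta M)}{\eta}\leq\mu\Big(\frac8\kappa+4\sqrt{\frac{2}{\eta d\kappa}}\Big).$$
By the matrix-tree theorem, $\det(L+\eta M)/\eta\to\mu\tau(H)$ as $\eta\to0$. Integrate over $(0,\eta_0)$, and use $8+8\sqrt2<20$ and $\ln(\mu/d)\leq\mu/d$. This gives
\begin{align*}
\ln\det(L+\eta_0M)&\leq\ln\tau(H)+\ln(\eta_0\mu)+\frac{20\mu}{d}\\
&\leq\ln\tau(H)+\ln\kappa+\frac{21(m+2D)}{d}.
\end{align*}
The left-hand side is at least $\ln\det(L+\eta_0\mathrm{Id})$, so the lemma follows from \eqref{detlower}.
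\end{proof}

\section{Proof of Theorem~\ref{connected}}\label{sec:connected}

Put $\varepsilon=3\ln d/d$. For a graph $H$ of maximum degree at most $d$ define its \emph{surplus} by
$$\sigma(H)=\ln F(H)+\ln2+\varepsilon\Big(\frac{D(H)}2-1\Big)-v(H)\ln\lambda.$$

\begin{Lemma}\label{surplus}
Let $H$ have maximum degree at most $d$, and suppose that it is a single vertex or is $\kappa$-edge-connected. Then $\sigma(H)\geq0$ if $D(H)\geq1$, and $\sigma(H)\geq-\varepsilon$ if $D(H)=0$.
\end{Lemma}

\begin{proof}
Write $m=v(H)$ and $D=D(H)$. If $m=1$, then $D=d$ and $\sigma(H)=\frac12\ln d+O(1)>0$.

For $m\geq2$ we use $F(H)\geq\tau(H)$ and $\varepsilon<\ln2$. Lemma~\ref{sparse} gives
$$\sigma(H)\geq\frac md(\ln\kappa-23)-\ln\kappa+\frac{0.3D\ln d}{d}.$$
This is positive if $m\geq1.1d$, since $0.1\ln\kappa>25.3$. It is also positive if $D\geq0.1d$, since $d$ is large.

In the remaining case Lemma~\ref{dense} applies. With $s=m-d-1\geq0$ it gives
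$$\sigma(H)\geq\Big(2s+\frac32D-3\Big)\frac{\ln d}{d}-O\Big(\frac{1+s+D}{d}\Big).$$
If $s,D\geq1$, or if $D\geq4$, then $2s+\frac32D-3\geq(s+D)/4$, so $\sigma(H)>0$. If $D=0$ and $s\geq1$, then the same bound gives $\sigma(H)\geq-\varepsilon$.

For $s=0$ the deficiency is twice the number of missing edges. So only two graphs are left, namely $K_{d+1}-e$ and $K_{d+1}$. The definition of $\lambda$ gives $\sigma(K_{d+1}-e)=0$ and $\sigma(K_{d+1})\geq-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
Suppose that a cut of $j$ edges divides a graph $H$ into the induced subgraphs $H'$ and $H''$. The union of a forest of $H'$, a forest of $H''$ and at most one edge of the cut is a forest. Hence
$$F(H)\geq(1+j)F(H')F(H'').$$

Start from $G$, and keep splitting a current piece along a minimum edge cut as long as some piece has a cut with fewer than $\kappa$ edges. The pieces remain connected. We end with pieces $H_1,\dots,H_r$, each of which is a single vertex or is $\kappa$-edge-connected. Let $j_1,\dots,j_{r-1}$ be the sizes of the cuts used. Since $G$ is $d$-regular, we have $\sum_iD(H_i)=2\sum_ij_i$.

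For $1\leq j<\kappa$ and large $d$ we have $\ln(1+j)\geq\ln2+\varepsilon(j-1)$. Therefore
\begin{align*}
\ln F(G)&\geq\sum_{i=1}^r\ln F(H_i)+(r-1)(\ln2-\varepsilon)+\frac\varepsilon2\sum_{i=1}^rD(H_i)\\
&=v(G)\ln\lambda-\ln2+\varepsilon+\sum_{i=1}^r\sigma(H_i).
\end{align*}
If $r\geq2$, then every piece has positive deficiency, because $G$ is connected. So Lemma~\ref{surplus} gives $\sum_i\sigma(H_i)\geq-\varepsilon$ both for $r=1$ and for $r\geq2$. We conclude that $F(G)\geq\frac12\lambda^{v(G)}$.

Together with \eqref{sandwich}, this proves $\widehat f_d=\lambda_d$. The asymptotic formula follows from Lemma~\ref{asymp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, The number of spanning trees in regular graphs, \emph{Random Structures Algorithms} 1 (1990), 175--181.

\bibitem{BC1} F. Bencs and P. Csikv\'ari, Evaluations of Tutte polynomials of regular graphs, \emph{J. Combin. Theory Ser. B} 157 (2022), 500--523.

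\bibitem{BC2} F. Bencs and P. Csikv\'ari, Upper bound for the number of spanning forests of regular graphs, \emph{European J. Combin.} 110 (2023), 103677.

\bibitem{BCL} M. Borb\'enyi, P. Csikv\'ari and H. Luo, On the number of forests and connected spanning subgraphs, \emph{Graphs Combin.} 37 (2021), 2655--2678.

\bibitem{CJSSS} S. Caracciolo, J. L. Jacobsen, H. Saleur, A. D. Sokal and A. Sportiello, Fermionic field theory for trees and forests, \emph{Phys. Rev. Lett.} 93 (2004), 080601.

\bibitem{CR} J. Cutler and A. J. Radcliffe, The maximum number of complete subgraphs in a graph with given maximum degree, \emph{J. Combin. Theory Ser. B} 104 (2014), 60--71.

\bibitem{GKKS} W. Goddard, C. Kenyon, V. King and L. J. Schulman, Optimal randomized algorithms for local sorting and set-maxima, \emph{SIAM J. Comput.} 22 (1993), 272--283.

\bibitem{God} C. D. Godsil, Matchings and walks in graphs, \emph{J. Graph Theory} 5 (1981), 285--297.

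\bibitem{KS} N. Kahale and L. J. Schulman, Bounds on the chromatic polynomial and on the number of acyclic orientations of a graph, \emph{Combinatorica} 16 (1996), 383--397.

\bibitem{Kos} A. V. Kostochka, The number of spanning trees in graphs with a given degree sequence, \emph{Random Structures Algorithms} 6 (1995), 269--274.

\bibitem{Mar} P. Marchal, Loop-erased random walks, spanning trees and Hamiltonian cycles, \emph{Electron. Commun. Probab.} 5 (2000), 39--50.

\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner and Y. Zhao, A reverse Sidorenko inequality, \emph{Invent. Math.} 221 (2020), 665--711.

\bibitem{Tak} L. Tak\'acs, On the number of distinct forests, \emph{SIAM J. Discrete Math.} 3 (1990), 574--581.

\bibitem{Vie} X. G. Viennot, Heaps of pieces, I: Basic definitions and combinatorial lemmas, in \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986, 321--350.

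\bibitem{Wag} D. G. Wagner, Negatively correlated random variables and Mason's conjecture, arXiv:math/0602648.

\bibitem{Wil} D. B. Wilson, Generating random spanning trees more quickly than the cover time, in \emph{Proc. 28th ACM Symposium on Theory of Computing}, 1996, 296--303.

\bibitem{WLD} T. Wu, S. Lu and X. Dong, A sharp upper bound on the number of spanning forests of regular graphs, arXiv:2610.05722.

\bibitem{XX} S. Xu and K. Xu, On asymptotic values for the minimum number of spanning forests in simple regular graphs, arXiv:2605.19707.

\end{thebibliography}

\end{document}
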